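\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title[Collapse of 2D Focusing Bose Mixtures]{Collapse of 2D Focusing Bose Mixtures\\ via Conditional Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nguyen's theorems on the collapse of a two-component focusing Bose gas in $\R^2$. It covers attractive and repulsive inter-species interactions in the full range of parameters. Freezing all particles but one produces a random one-body wave function for each species. By completing a square, we bound the many-body energy from below by the average of a one-body energy of these functions. Since they also represent the one-particle density matrices exactly, this single bound gives both the energy asymptotics and the condensation on the Gagliardo--Nirenberg optimizer.
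\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Bose--Einstein condensate of mutually attracting atoms collapses once the attraction is too strong \cite{Gerton,Donley}. In two dimensions the collapsing cloud has a universal shape. This was shown in nonlinear Schr\"odinger (NLS) theory by Guo and Seiringer \cite{GS} for one species, and by Guo, Zeng and Zhou \cite{GZZ1,GZZ2} for two. The corresponding many-body theorems are due to Lewin, Nam and Rougerie \cite{LNR18} and to Nguyen \cite{Ng}, respectively. Our aim is to reprove the theorems of \cite{Ng} by a more elementary argument.

The system has $N=N_1+N_2$ bosons, with $N_i\ge2$ and fixed ratios $c_i=N_i/N\in(0,1)$. We write $x^{(i)}_m\in\R^2$ for the position of the $m$-th particle of species $i$. On $\mathcal H_N=L^2_{\rm sym}(\R^{2N_1})\otimes L^2_{\rm sym}(\R^{2N_2})$, the Hamiltonian is
\begin{align}
H_N={}&\sum_{i=1}^2\bigg(\sum_{m=1}^{N_i}(-\Delta+V_i)_{x^{(i)}_m}-\frac{a_i}{N_i-1}\sum_{1\le m<n\le N_i}w_N^{(i)}\big(x^{(i)}_m-x^{(i)}_n\big)\bigg)\nonumber\\
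&-\frac{a_{12}}{N}\sum_{m=1}^{N_1}\sum_{n=1}^{N_2}w_N^{(12)}\big(x^{(1)}_m-x^{(2)}_n\big).\label{eq:H}
\end{align}
Positive coupling constants mean attraction, as in the Hartree and NLS functionals of \cite{Ng}. We always have $a_1,a_2>0$, and the three coupling constants may depend on $N$ while staying bounded. The potentials are
\[
V_i(x)=|x-z_i|^{p_i},\qquad w_N^{(\sigma)}(x)=N^{2\beta}w^{(\sigma)}(N^\beta x),\quad \sigma\in\{1,2,12\},
\]
where $z_i\in\R^2$, $p_i>0$, $0<\beta<1/2$, and each $w^{(\sigma)}$ is even and satisfies
\begin{equation}\label{eq:w}
w^{(\sigma)}\ge0,\qquad \int_{\R^2}w^{(\sigma)}=1,\qquad |x|w^{(\sigma)}\in L^1(\R^2),\qquad w^{(\sigma)}\in L^2(\R^2).
\end{equation}
The last condition is weaker than the assumption $\widehat{w^{(\sigma)}}\in L^1$ of \cite{Ng}, which makes $w^{(\sigma)}$ bounded. We denote by $E_N^{\rm Q}=N^{-1}\inf\operatorname{spec}H_N$ the quantum energy per particle.

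Let $\cS=\{u\in H^1(\R^2):\|u\|_2=1\}$. The one- and two-component NLS functionals are
\begin{align*}
\cE_i^{\rm NLS}(u)&=\int_{\R^2}\Big(|\nabla u|^2+V_i|u|^2-\frac{a_i}2|u|^4\Big),\\
\cE^{\rm NLS}(u_1,u_2)&=c_1\cE_1^{\rm NLS}(u_1)+c_2\cE_2^{\rm NLS}(u_2)-c_1c_2a_{12}\int_{\R^2}|u_1|^2|u_2|^2.
\end{align*}
Their infima over $\cS$ and $\cS\times\cS$ are called $E_i^{\rm NLS}$ and $E^{\rm NLS}$.

Beyond textbook facts about Sobolev spaces, we take only the following classical results for granted \cite{GNN,Weinstein,Kwong}. The equation $-\Delta Q+Q=Q^3$ has a unique positive radial solution in $H^1(\R^2)$. It is strictly decreasing in $|x|$ and satisfies
\begin{equation}\label{eq:Q}
Q(x)\le Ce^{-|x|},\qquad a_*:=\|Q\|_2^2=\|\nabla Q\|_2^2=\tfrac12\|Q\|_4^4.
\end{equation}
Put $Q_0=a_*^{-1/2}Q$. The sharp Gagliardo--Nirenberg inequality states that
\begin{equation}\label{eq:GN}
D(u):=\|\nabla u\|_2^2-\frac{a_*}2\|u\|_4^4\ge0\qquad\text{for all }u\in\cS,
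\end{equation}
with equality exactly when $u(x)=\zeta\,bQ_0(bx-y)$ for some $b>0$, $y\in\R^2$ and $\zeta\in\mathbb C$ with $|\zeta|=1$.

Earlier work reaches the one-body problem along one of two routes. The route of \cite{LNR18,Ng}, taken again in \cite{DNR,Ng26}, estimates the energy by Onsager's lemma and an argument of Lewin \cite[Section 3]{Lewin}. Condensation is then a separate step, of Feynman--Hellmann type. The other route goes through quantum de Finetti theorems; see \cite{LLW} for a recent application to collapse. At fixed subcritical coupling, one-component results are also known for $\beta\ge1/2$ \cite{LNR17,NR,JV}, a range that we do not address. The proof below needs neither route.

\section{Main Results}

For a normalized $\Psi\in\mathcal H_N$, let $\gamma_\Psi^{(k_1,k_2)}$ be the operator obtained from $|\Psi\rangle\langle\Psi|$ by tracing out all but $k_i$ particles of species $i$. The admissible speeds of collapse are described by
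\[
\Gamma(p)=\min\Big\{\frac{p+2}{p+3}\,\beta,\ \frac{p+2}{p}\,(1-2\beta)\Big\}.
\]
This number enters only through the following fact: if $0<\gamma<\Gamma(p)$ and $\ell$ is a constant multiple of $N^{\gamma/(p+2)}$, then
\begin{equation}\label{eq:errors}
N^{-\beta}\ell^3+N^{2\beta-1}=o(\ell^{-p}).
\end{equation}
All limits are taken as $N\to\infty$, and $C$ denotes constants independent of $N$.

\subsection{Attractive Inter-Species Interactions}

Here the two traps have a common center. We set
\[
p_0=\min\{p_1,p_2\},\qquad \nu=\sum_{i:\,p_i=p_0}c_i,\qquad \Lambda=\Big(\frac{p_0\nu}2\int_{\R^2}|x|^{p_0}Q^2\Big)^{\frac1{p_0+2}},
\]
and we measure the distance to collapse by
\begin{gather*}
\eps_1=a_*-a_1-c_2a_{12},\qquad \eps_2=a_*-a_2-c_1a_{12},\\
\eps=c_1\eps_1+c_2\eps_2=a_*-(c_1a_1+c_2a_2+2c_1c_2a_{12}).
\end{gather*}

\begin{theorem}\label{thm:attractive}
Let $z_1=z_2=0$. Suppose that $a_{12}$ is bounded below by a positive constant, that $\eps_1,\eps_2\ge0$, and that $\eps=\kappa N^{-\gamma}$ with fixed $\kappa>0$ and $0<\gamma<\Gamma(p_0)$. Then
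\begin{equation}\label{eq:energy}
E_N^{\rm Q}=(1+o(1))E^{\rm NLS}=\eps^{\frac{p_0}{p_0+2}}\Big(\frac{p_0+2}{p_0}\cdot\frac{\Lambda^2}{a_*}+o(1)\Big).
\end{equation}
If $\Psi_N$ is a ground state of $H_N$ and $\ell=\Lambda\eps^{-1/(p_0+2)}$, then $\Phi_N=\ell^{-N}\Psi_N(\ell^{-1}\cdot)$ satisfies
\begin{equation}\label{eq:BEC}
\tr\Big|\gamma_{\Phi_N}^{(k_1,k_2)}-\big|Q_0^{\otimes k_1}\otimes Q_0^{\otimes k_2}\big\rangle\big\langle Q_0^{\otimes k_1}\otimes Q_0^{\otimes k_2}\big|\Big|\longrightarrow0\qquad\text{for all }k_1,k_2\ge0.
\end{equation}
\end{theorem}

\begin{remark}
Fixing $a_{12}$ and taking $\kappa=1$ gives \cite[Theorem 1]{Ng}. Fixing $a_1=a_*-c_2\alpha_*$ and $a_2=a_*-c_1\alpha_*$ and taking $a_{12}=\alpha_*-N^{-\gamma}$, so that $\kappa=2c_1c_2$, gives \cite[Theorem 2]{Ng}. No subsequence needs to be extracted.
\end{remark}

\subsection{Repulsive Inter-Species Interactions}

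Now each species collapses at the center of its own trap. The next statement is \cite[Theorem 3]{Ng}, again for the whole sequence. Let
\[
\Lambda_i=\Big(\frac{p_i}2\int_{\R^2}|x|^{p_i}Q^2\Big)^{\frac1{p_i+2}},\qquad \ell_i=\Lambda_i(a_*-a_i)^{-\frac1{p_i+2}}.
\]

\begin{theorem}\label{thm:repulsive}
Let $z_1\ne z_2$ and fix $a_{12}<0$. Suppose that $a_i=a_*-N^{-\gamma_i}$, where $0<\gamma_i<\Gamma(p_i)$ and $\gamma_1/\gamma_2=(p_1+2)/(p_2+2)$. Then
\begin{equation}\label{eq:energy-rep}
E_N^{\rm Q}=\sum_{i=1}^2c_i(1+o(1))E_i^{\rm NLS},\qquad E_i^{\rm NLS}=(a_*-a_i)^{\frac{p_i}{p_i+2}}\Big(\frac{p_i+2}{p_i}\cdot\frac{\Lambda_i^2}{a_*}+o(1)\Big).
\end{equation}
If $\Psi_N$ is a ground state of $H_N$, then \eqref{eq:BEC} holds for
\[
\Phi_N\big((x^{(i)}_m)_{i,m}\big)=\ell_1^{-N_1}\ell_2^{-N_2}\,\Psi_N\big((z_i+\ell_i^{-1}x^{(i)}_m)_{i,m}\big).
\]
\end{theorem}

\subsection{Method of the Proofs}

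Draw a configuration at random from $|\Psi_N|^2$ and freeze every particle except the first one of species $i$. After normalization, what remains of $\Psi_N$ is a random function $\psi_i\in\cS$. The expectation of any one-body operator, including the kinetic energy, is exactly its average in $\psi_i$. Only the pair interactions have to be estimated, and Lemma \ref{lem:pair} treats all three by completing one square. The outcome is
\[
E_N^{\rm Q}\ge\E\,\cF(\psi_1,\psi_2)-CN^{2\beta-1}
\]
for an explicit functional $\cF$ close to $\cE^{\rm NLS}$. A product trial state then shows that $(\psi_1,\psi_2)$ nearly minimizes $\cF$ with high probability. So each $\psi_i$ is close to the rescaled $Q_0$ up to a phase, and this is condensation.

Lemma \ref{lem:pair} takes the place of the Fourier decomposition of the potentials, the two-component Onsager lemma, the division of each species into halves and the Hoffmann-Ostenhof inequality used in \cite{Ng}. Since the lower bound remembers the state, there are no perturbed Hamiltonians and no mixed-state Hartree theory. We also prove the NLS asymptotics and the decay estimate, which \cite{Ng} takes from \cite{GS,GZZ1,GZZ2}.

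Several ingredients are known. The $\psi_i$ are the \emph{conditional wave functions} of D\"urr, Goldstein and Zangh\`i \cite{DGZ}; see \cite{DGTZ} for their relation to density matrices. Treating some particles as classical sources of attraction goes back to L\'evy-Leblond \cite{LL}, see also \cite{LY}, and Lewin's version of this idea \cite{Lewin} is the closest precursor of Lemma \ref{lem:pair}. Freezing all particles but one in a proof of condensation occurs, for repulsive gases, in \cite{LS}. The compactness step in Lemma \ref{lem:blowup} follows \cite{GS,GZZ1,LNR18,Ng}. What we have not found elsewhere is Lemma \ref{lem:pair} and its use to obtain energy and condensation together.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:many} contains the many-body estimates. In Section \ref{sec:collapse} we analyze the one-body functional and prove the two theorems.

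\section{From the Quantum Energy to a One-Body Energy}\label{sec:many}

\subsection{Conditional Wave Functions}

Let $\Psi\in\mathcal H_N$ be normalized, with finite kinetic and trapping energies. We regard the positions as random variables with joint density $|\Psi|^2$ and write $\E$ for the expectation. Let $X_i$ be the list of all positions, of both species, other than $x_1^{(i)}$. Define
\[
\psi_i(x)=\frac{\Psi(x,X_i)}{\|\Psi(\cdot,X_i)\|_2},\qquad \rho_i=|\psi_i|^2,
\]
where $x$ occupies the slot of $x_1^{(i)}$. The density of $X_i$ is the square of the denominator. Hence, by Fubini's theorem, $\psi_i\in\cS$ almost surely and
\begin{align}
\E\,G\big(x_1^{(i)},X_i\big)&=\E\int_{\R^2}G(x,X_i)\rho_i(x)\dd x,\label{eq:cond}\\
\big\langle\Psi,A_{x_1^{(i)}}\Psi\big\rangle&=\E\,\langle\psi_i,A\psi_i\rangle.\label{eq:onebody}
\end{align}
Here $G\ge0$ is measurable, and $A$ is a bounded operator or the quadratic form $-\Delta+V_i$. In particular $\E\|\rho_i\|_2^2<\infty$, by \eqref{eq:GN}.

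Condensation can be read off from the $\psi_i$. The passage from one particle to several is standard, see e.g.\ \cite{MO}.

\begin{lemma}\label{lem:trace}
Let $\varphi_1,\varphi_2\in L^2(\R^2)$ be normalized, $k_i\le N_i$, and $\xi=\varphi_1^{\otimes k_1}\otimes\varphi_2^{\otimes k_2}$. Then
\[
\tr\Big|\gamma_\Psi^{(k_1,k_2)}-|\xi\rangle\langle\xi|\Big|\le2\Big(\sum_{i=1}^2k_i\big(1-\E|\langle\varphi_i,\psi_i\rangle|^2\big)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The projections onto unit vectors $\chi$ and $\xi$ are at distance $2(1-|\langle\chi,\xi\rangle|^2)^{1/2}$ in trace norm. By the spectral decomposition of $\gamma_\Psi^{(k_1,k_2)}$ and concavity of the square root, the left side is therefore at most $2(1-\langle\xi,\gamma_\Psi^{(k_1,k_2)}\xi\rangle)^{1/2}$. Now $|\xi\rangle\langle\xi|$ is a product of $k_1+k_2$ commuting one-particle projections $P_m$, and $1-\prod_mP_m\le\sum_m(1-P_m)$. Symmetry and \eqref{eq:onebody} finish the proof.
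\end{proof}

\subsection{Energy Lower Bound}

The following estimate is the heart of the paper.

\begin{lemma}\label{lem:pair}
Let $0\le w\in L^1\cap L^2(\R^2)$ and $i,j\in\{1,2\}$, possibly equal. Then
\[
\E\,w\big(x_1^{(i)}-x_2^{(j)}\big)\le\frac14\,\E\|\rho_i+w\star\rho_j\|_2^2+\frac{\|w\|_2^2}{N_j-1}.
\]
\end{lemma}

\begin{proof}
Let $n=N_j-1$ and consider the random functions
\[
w_m=w\big(\cdot-x_m^{(j)}\big),\qquad f=\frac1n\sum_{m=2}^{N_j}w_m.
\]
By symmetry, $\E\langle w_m,w_{m'}\rangle$ takes the same value $s\ge0$ for all $m\ne m'$. Since $f$ depends neither on $x_1^{(1)}$ nor on $x_1^{(2)}$, formula \eqref{eq:cond} and symmetry give
\[
\E\langle f,\rho_i\rangle=\E\,f\big(x_1^{(i)}\big)=\E\,w\big(x_1^{(i)}-x_2^{(j)}\big),\qquad
\E\langle f,w\star\rho_j\rangle=\E\langle f,w_1\rangle=s.
\]
Moreover, $\E\|f\|_2^2=\frac{n-1}ns+\frac1n\|w\|_2^2\le s+\frac1n\|w\|_2^2$. Combining these three relations, we get
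\[
\E\,w\big(x_1^{(i)}-x_2^{(j)}\big)\le\E\Big[\langle f,\rho_i+w\star\rho_j\rangle-\|f\|_2^2\Big]+\frac{\|w\|_2^2}n.
\]
It remains to use $\langle f,g\rangle-\|f\|_2^2\le\frac14\|g\|_2^2$.
\end{proof}

By symmetry and \eqref{eq:onebody}, the energy per particle is
\begin{align}
\frac{\langle\Psi,H_N\Psi\rangle}N={}&\sum_{i=1}^2c_i\,\E\Big[\langle\psi_i,(-\Delta+V_i)\psi_i\rangle-\frac{a_i}2w_N^{(i)}\big(x_1^{(i)}-x_2^{(i)}\big)\Big]\nonumber\\
&-c_1c_2a_{12}\,\E\,w_N^{(12)}\big(x_1^{(1)}-x_2^{(2)}\big).\label{eq:perparticle}
\end{align}
We discard the last term if $a_{12}<0$, and we apply Lemma \ref{lem:pair} to each attractive term. The errors are $O(N^{2\beta-1})$ because $\|w_N^{(\sigma)}\|_2^2=N^{2\beta}\|w^{(\sigma)}\|_2^2$. For $i=j$, Young's inequality gives $\frac14\|\rho_i+w_N^{(i)}\star\rho_i\|_2^2\le\|\psi_i\|_4^4$. Thus
\begin{equation}\label{eq:lower}
\frac{\langle\Psi,H_N\Psi\rangle}N\ge\E\,\cF_{w_N^{(12)}}(\psi_1,\psi_2)-CN^{2\beta-1},
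\end{equation}
where, for a probability measure $\omega$ on $\R^2$,
\[
\cF_\omega(u_1,u_2):=\sum_{i=1}^2c_i\cE_i^{\rm NLS}(u_i)-\frac{c_1c_2\max\{a_{12},0\}}4\big\||u_1|^2+\omega\star|u_2|^2\big\|_2^2.
\]

\subsection{Energy Upper Bound}

For $\Psi=u_1^{\otimes N_1}\otimes u_2^{\otimes N_2}$, the expectations of the interactions in \eqref{eq:perparticle} are $\langle|u_i|^2,w_N^{(\sigma)}\star|u_j|^2\rangle$. We compare them with the quartic terms as in \cite[Lemma 4.1]{LNR16}. If $u\in\cS$ and $\rho=|u|^2$, then $|\nabla\rho|\le2|u||\nabla u|$. The H\"older inequality and $\|u\|_6^3\le C\|\nabla u\|_2^2$ give
\[
\big|\langle\rho,\rho(\cdot-y)-\rho\rangle\big|\le2|y|\,\|u\|_6^3\|\nabla u\|_2\le C|y|\,\|\nabla u\|_2^3.
\]
Integrating against $w_N^{(\sigma)}(y)$ and using \eqref{eq:w}, we obtain
\begin{equation}\label{eq:smear}
\Big|\big\langle|u|^2,w_N^{(\sigma)}\star|u|^2\big\rangle-\|u\|_4^4\Big|\le CN^{-\beta}\|\nabla u\|_2^3.
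\end{equation}

\section{Collapse of the Many-Body Ground States}\label{sec:collapse}

\subsection{Proof of Theorem \ref{thm:attractive}}

We work under the assumptions of Theorem \ref{thm:attractive} and put
\[
Q_N=\ell Q_0(\ell\,\cdot),\qquad \tau=\frac{p_0+2}{p_0a_*}.
\]
The energy scale is $\eps\ell^2=\Lambda^2\eps^{p_0/(p_0+2)}=\Lambda^{p_0+2}\ell^{-p_0}$, and the right side of \eqref{eq:energy} is $(\tau+o(1))\eps\ell^2$. This value is reached by $Q_N$: by \eqref{eq:Q} and the definition of $\Lambda$,
\begin{equation}\label{eq:trial}
\cE^{\rm NLS}(Q_N,Q_N)=\frac{\eps\ell^2}{a_*}+\sum_{i=1}^2c_i\ell^{-p_i}\int_{\R^2}|x|^{p_i}Q_0^2=(\tau+o(1))\eps\ell^2.
\end{equation}

\begin{lemma}\label{lem:blowup}
Let $\omega=w_N^{(12)}$ or $\omega=\delta_0$. For each $N$, let $(u_1,u_2)$ be a random element of $\cS\times\cS$, and suppose that $\E\,\cF_\omega(u_1,u_2)\le(\tau+o(1))\eps\ell^2$. Then
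\[
\E\,\cF_\omega(u_1,u_2)=(\tau+o(1))\eps\ell^2\qquad\text{and}\qquad\E|\langle Q_N,u_i\rangle|^2\to1\quad\text{for }i=1,2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Rescaling.} Write $u_i=\ell v_i(\ell\,\cdot)$, $r_i=|v_i|^2$ and $F_N=\cF_\omega(u_1,u_2)/(\eps\ell^2)$. Let $\tilde\omega$ be the image of $\omega$ under $x\mapsto\ell x$. It is even, and it is an approximate identity because $\ell N^{-\beta}\to0$ by \eqref{eq:errors}. The definitions of $\eps_1$ and $\eps_2$ give
\begin{align}
F_N={}&\frac{c_1D(v_1)+c_2D(v_2)}\eps+\frac{c_1c_2a_{12}}{4\eps}\,M\nonumber\\
&+\frac12\sum_{i=1}^2\frac{c_i\eps_i}\eps\|r_i\|_2^2+\sum_{i=1}^2\frac{c_i\ell^{p_0-p_i}}{\Lambda^{p_0+2}}\int_{\R^2}|x|^{p_i}r_i,\label{eq:split}
\end{align}
where $M=2\|r_1\|_2^2+2\|r_2\|_2^2-\|r_1+\tilde\omega\star r_2\|_2^2$. Since $\|\tilde\omega\star r_2\|_2\le\|r_2\|_2$, the triangle inequality and the parallelogram law yield, respectively,
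\begin{equation}\label{eq:M}
M\ge\big(\|r_1\|_2-\|r_2\|_2\big)^2,\qquad M\ge\|r_1-\tilde\omega\star r_2\|_2^2.
\end{equation}
In particular, every term in \eqref{eq:split} is non-negative. Set $d=\max_i\big(1-|\langle Q_0,v_i\rangle|^2\big)\in[0,1]$.

\smallskip
\emph{Step 2: Deterministic pairs.} Suppose that, along some sequence $N\to\infty$, we have non-random pairs with $\limsup F_N\le\tau$. We claim that $F_N\to\tau$ and $d\to0$ along a subsequence.

By \eqref{eq:split}, $D(v_i)\to0$ and $M\to0$. The weights $c_i\eps_i/\eps$ add up to one, so $\min_i\|r_i\|_2$ is bounded. By the first bound in \eqref{eq:M}, both $\|r_i\|_2=\|v_i\|_4^2$ are bounded. As $D(v_i)\to0$, both $v_i$ are bounded in $H^1$. We pass to a subsequence with $v_i\to\phi_i$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Then $r_i\rightharpoonup|\phi_i|^2$ in $L^2$. For $\chi\in L^2$ we have $\langle\chi,\tilde\omega\star r_2\rangle=\langle\tilde\omega\star\chi,r_2\rangle\to\langle\chi,|\phi_2|^2\rangle$, so the second bound in \eqref{eq:M} forces $|\phi_1|=|\phi_2|$.

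For an index $i$ with $p_i=p_0$, the moment $\int|x|^{p_0}r_i$ is bounded, whence $\|\phi_i\|_2=1$. So both limits are normalized. Both $v_i$ therefore converge strongly in $L^2$ and, by the $H^1$ bound, in $L^4$. It follows that $D(\phi_i)\le\liminf D(v_i)=0$. By the equality case of \eqref{eq:GN}, $\phi_i(x)=\zeta_ibQ_0(bx-y)$, with the same $b$ and $y$ for $i=1,2$.

Let $J(y)=\int|x+y|^{p_0}Q(x)^2\dd x$, so that $\Lambda^{p_0+2}=p_0\nu J(0)/2$. The second line of \eqref{eq:split} and Fatou's lemma give
\begin{equation}\label{eq:limit}
\tau\ge\limsup F_N\ge\liminf F_N\ge\frac1{a_*}\Big(b^2+\frac2{p_0b^{p_0}}\,\frac{J(y)}{J(0)}\Big).
\end{equation}
Since $Q$ is radial and strictly decreasing,
\[
2\big(J(y)-J(0)\big)=\int_{\R^2}\big(|x+y|^{p_0}-|x|^{p_0}\big)\big(Q(x)^2-Q(x+y)^2\big)\dd x>0\qquad\text{for }y\ne0.
\]
Also $b^2+\frac2{p_0}b^{-p_0}\ge1+\frac2{p_0}=a_*\tau$, with equality only at $b=1$. Hence $y=0$, $b=1$, and equality holds throughout \eqref{eq:limit}. This proves the claim.

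\smallskip
\emph{Step 3: Averaging.} Fix $\delta>0$. There is $\eta\in(0,1)$ such that, for large $N$, every pair with $d>\delta$ has $F_N\ge\tau+\eta$. Otherwise we would find a sequence contradicting Step 2. For the same reason, every pair has $F_N\ge\tau-\eta\delta$ once $N$ is large. Together, these bounds give
\[
F_N\ge\tau+\eta\,(d-2\delta)\qquad\text{on }\cS\times\cS
\]
for large $N$. Taking expectations, we find $\liminf\E F_N\ge\tau-2\delta$ and $\limsup\E d\le2\delta$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attractive}]
We use the trial state $Q_N^{\otimes N_1}\otimes Q_N^{\otimes N_2}$ together with \eqref{eq:smear} and \eqref{eq:trial}, and we apply \eqref{eq:lower} to $\Psi_N$. This gives
\[
\E\,\cF_{w_N^{(12)}}(\psi_1,\psi_2)-CN^{2\beta-1}\le E_N^{\rm Q}\le(\tau+o(1))\eps\ell^2+CN^{-\beta}\ell^3.
\]
Both errors are $o(\eps\ell^2)$ by \eqref{eq:errors}. Lemma \ref{lem:blowup} therefore shows that $E_N^{\rm Q}=(\tau+o(1))\eps\ell^2$ and $\E|\langle Q_N,\psi_i\rangle|^2\to1$. Lemma \ref{lem:trace} with $\varphi_1=\varphi_2=Q_N$ gives \eqref{eq:BEC}, since the rescaling is unitary.

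Finally, $0\le\cF_{\delta_0}\le\cE^{\rm NLS}$ by \eqref{eq:split} and $4st\le(s+t)^2$. In view of \eqref{eq:trial}, Lemma \ref{lem:blowup} with $\omega=\delta_0$ applies to non-random pairs whose NLS energy is $E^{\rm NLS}+o(\eps\ell^2)$. Hence $E^{\rm NLS}=(\tau+o(1))\eps\ell^2$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:repulsive}}

We now work under the assumptions of Theorem \ref{thm:repulsive}. The one-component problem is a special case of the one just solved. Indeed, given $i$, use the previous subsection with both traps equal to $|x|^{p_i}$ and with the coupling constants $(c_1a_i,c_2a_i,a_i)$ in place of $(a_1,a_2,a_{12})$. Then $\eps_1=\eps_2=\eps=a_*-a_i$, $\nu=1$ and
\[
\cF_{\delta_0}(u,u)=\cE^{\rm NLS}(u,u)=\cE_i^{\rm NLS}\big(u(\cdot-z_i)\big),
\]
where the right side refers to the original parameters. So \eqref{eq:trial} and Lemma \ref{lem:blowup} with $u_1=u_2$ prove the formula for $E_i^{\rm NLS}$ in \eqref{eq:energy-rep}. With $Q_{i,N}=\ell_iQ_0(\ell_i(\cdot-z_i))$, they also show that, for random $u\in\cS$,
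\begin{equation}\label{eq:single}
\E\,\cE_i^{\rm NLS}(u)\le(1+o(1))E_i^{\rm NLS}\quad\Longrightarrow\quad\E|\langle Q_{i,N},u\rangle|^2\to1.
\end{equation}

If $p_1\ne p_2$, the two energies have different orders, and the upper bound must be accurate on the smaller scale. For this reason we build the trial state from exact minimizers, as in \cite{Ng}. By \eqref{eq:GN},
\begin{equation}\label{eq:coercive}
\cE_i^{\rm NLS}(u)\ge\frac{a_*-a_i}{a_*}\|\nabla u\|_2^2+\int_{\R^2}V_i|u|^2\qquad\text{on }\cS.
\end{equation}
Minimizing sequences are thus precompact in $L^2\cap L^4$, and there is a minimizer $u_i\ge0$. Its exponential decay is known \cite{GZZ2,LNR18}. We include a proof by Agmon's method \cite{Agmon}.

\begin{lemma}\label{lem:decay}
For large $N$, we have $\|\nabla u_i\|_2\le C\ell_i$ and $\|e^{\ell_i|x-z_i|}u_i^2\|_2\le C\ell_i$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:coercive} and $E_i^{\rm NLS}\le C(a_*-a_i)\ell_i^2$. Thus $v=\ell_i^{-1}u_i(z_i+\ell_i^{-1}\cdot)\ge0$ is bounded in $H^1$. By \eqref{eq:single} it tends to $Q_0$ in $L^2$, hence in $L^4$. Its Euler--Lagrange equation is
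\[
-\Delta v+\ell_i^{-p_i-2}|x|^{p_i}v+\mu v=a_iv^3,\qquad \mu=\frac{a_i}2\|v\|_4^4-\ell_i^{-2}E_i^{\rm NLS}\to1.
\]
Let $h=\frac12\min\{|x|,R\}$ and $g=e^hv$. We test the equation with $e^{2h}v$, drop the trap, and use $\nabla v\cdot\nabla(e^{2h}v)=|\nabla g|^2-|\nabla h|^2g^2$. The result is
\[
\|\nabla g\|_2^2+\Big(\mu-\frac14\Big)\|g\|_2^2\le a_*\int_{\R^2}v^2g^2\le a_*\|e^{|x|}Q_0^2\|_\infty+a_*\|v^2-Q_0^2\|_2\|g\|_4^2.
\]
The first term on the right is finite by \eqref{eq:Q}. The second is $o(1)\|g\|_{H^1}^2$, uniformly in $R$, and can be absorbed on the left. Hence $\|g\|_4\le C\|g\|_{H^1}\le C$. Letting $R\to\infty$ gives $\|e^{|x|}v^2\|_2\le C$, which is the second bound after scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repulsive}]
By the condition on $\gamma_1/\gamma_2$, both $\ell_i$ are constant multiples of $\ell:=\min\{\ell_1,\ell_2\}$, which grows like a positive power of $N$. Since $|x-z_1|+|x-y-z_2|\ge|z_1-z_2-y|$, Lemma \ref{lem:decay} and the Cauchy--Schwarz inequality in $x$ give
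\[
\iint u_1(x)^2u_2(x-y)^2w_N^{(12)}(y)\dd x\dd y\le C\ell^2\int_{\R^2}e^{-\ell|z_1-z_2-y|}w_N^{(12)}(y)\dd y\le C\ell^2N^{-\beta}.
\]
In the last step, the region $|y|\le|z_1-z_2|/2$ contributes at most $e^{-\ell|z_1-z_2|/2}$ to the integral, and its complement at most $CN^{-\beta}$ by \eqref{eq:w}. We now use the trial state $u_1^{\otimes N_1}\otimes u_2^{\otimes N_2}$ together with \eqref{eq:smear}, and we apply \eqref{eq:lower} to $\Psi_N$:
\[
\sum_{i=1}^2c_i\,\E\,\cE_i^{\rm NLS}(\psi_i)-CN^{2\beta-1}\le E_N^{\rm Q}\le\sum_{i=1}^2c_iE_i^{\rm NLS}+CN^{-\beta}\ell^3.
\]
Since $E_i^{\rm NLS}$ is of order $\ell^{-p_i}$, both errors are $o(\min_iE_i^{\rm NLS})$ by \eqref{eq:errors}. Because $\cE_i^{\rm NLS}(\psi_i)\ge E_i^{\rm NLS}$, we obtain \eqref{eq:energy-rep}, and also $\E\,\cE_i^{\rm NLS}(\psi_i)=(1+o(1))E_i^{\rm NLS}$ for each $i$. Then \eqref{eq:single} and Lemma \ref{lem:trace} with $\varphi_i=Q_{i,N}$ prove \eqref{eq:BEC}.
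\end{proof}

\end{document}
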